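\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\CommCrit}{CommCrit}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\s}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\grp}[1]{\langle #1 \rangle}

\title{Word measures on unitary groups: an elementary proof of Brodsky's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
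\maketitle

\begin{abstract}
Let $w$ be a non-power in a free group. Brodsky showed that the moments of a $w$-random matrix in $U(n)$ agree with those of a Haar-random matrix up to a term of order $n^{1-\pi(w)}$, where $\pi(w)$ is the primitivity rank, and he computed the coefficient of this term. His proof rests on the Magee--Puder expansion in $L^2$-Euler characteristics of subgroups of mapping class groups, and on the Louder--Wilton dependence theorem. We give a short proof of the full statement which assumes neither. It consists of a geometric series for the inverse of a Gram matrix, a counting argument around a cycle, and the formula of Frobenius for commutators.
\end{abstract}

{
  \setcounter{tocdepth}{2}
  \hypersetup{linkcolor=black}
  \tableofcontents
}

\section{Introduction}

Let $w$ be an element of the free group $F_r$. Substituting independent Haar-random elements of $U(n)$ for the generators turns $w$ into a random unitary matrix. We write $\EE_w[f]$ for the expected value of a function $f$ at this matrix. Magee and Puder \cite{MP} related the large-$n$ behaviour of such expectations to the commutator length of $w$. Brodsky \cite{Bro} then showed that it also reflects the following two invariants, of which the first is due to Puder \cite{Pud}.

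\begin{define}
An element of a free group is \emph{primitive} if it belongs to a basis. The \emph{primitivity rank} of $w$ is
$$
\pi(w)=\min\{\rk H \;:\; w\in H\le F_r,\ w \text{ is not primitive in } H\},
$$
with $\min\emptyset=\infty$.
\end{define}

\begin{define}
$\CommCrit(w)$ is the set of subgroups $H\le F_r$ that have a basis $u_1,v_1,\dots,u_g,v_g$ with $2g=\pi(w)$ and $w=[u_1,v_1]\cdots[u_g,v_g]$. Its members are called \emph{commutator-critical}.
\end{define}

We call $w$ a \emph{non-power} if it is not of the form $u^k$ with $k\ge2$. In that case $w\neq1$ and $\pi(w)\ge 2$.

For $m\neq0$ put $\xi_m(A)=\tr(A^m)$. If $f$ and $f'$ are polynomials in the $\xi_m$, their inner product in $L^2(U(n))$ does not depend on $n$ once $n$ is large \cite[Theorem 2]{DS}. We denote this eventual value by $\grp{f,f'}$.

\subsection{Main result}

We give a new proof of the main theorem of \cite{Bro}.

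\begin{thm}[Brodsky]\label{thm:main}
Let $w\in F_r$ be a non-power and let $T=\xi_{m_1}\cdots\xi_{m_\ell}$, where the $m_i$ are nonzero integers. Then $\CommCrit(w)$ is finite, and as $n\to\infty$,
$$
\EE_w[T]=\grp{T,1}+\grp{T,\xi_1+\xi_{-1}}\cdot|\CommCrit(w)|\cdot n^{1-\pi(w)}+O\big(n^{-\pi(w)}\big).
$$
\end{thm}

When $\pi(w)=\infty$ the word is primitive, and the formula is to be read as $\EE_w[T]=\grp{T,1}$. The corollaries of the theorem for stable class functions and stable characters follow by linearity, as in \cite{Bro}. We do not revisit the sharper estimate for $T=\xi_1\xi_{-1}$, which is proved there by a separate argument.

\subsection{Relation to earlier work}

The proof in \cite{Bro} is the only earlier one we know. It starts from the expansion of \cite{MP}, whose coefficients are $L^2$-Euler characteristics of stabilizers in mapping class groups. It bounds the surfaces in that expansion using the dependence theorem of Louder and Wilton \cite{LW22}, after a surgery that removes ``forbidden'' matchings. It then finds the coefficient by counting annuli and applying the Dehn--Nielsen--Baer theorem. None of these results is used here. Beyond the stabilization of inner products quoted above, we need only textbook facts on free groups, surfaces and representations of $U(n)$, which are stated where they are used.

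Several of the ideas do come from earlier work.
\begin{itemize}
\item Expanding the Weingarten formula \cite{CS} over sequences of matchings is the first, elementary step of \cite{MP}. We rederive it in a form that applies to all subgroups containing $w$ at once.
\item Sorting the terms by a subgroup, and comparing with the word measure inside that subgroup, is the method of Puder and Parzanchevski \cite{PP} and of Hanany and Puder \cite{HP} for $S_n$. Brodsky also sorts his surfaces by a subgroup. The graphs $S,P,\Ga,W$ below are the ones he takes from \cite{LW22}, and the term ``forbidden'' is Magee's \cite{Mag}.
\item The orders in Lemma \ref{lem:order} form a \emph{stacking}, whose existence is a theorem of Louder and Wilton \cite{LW17}. Ordering conjugates is a known device; see \cite{ADS} for invariant orders on the cosets of a maximal cyclic subgroup.
\item The inequality in Proposition \ref{prop:key} is proved by a counting version of the filtration argument of \cite{LW22}. Shomroni \cite{Sho} develops inequalities of this kind for general polymatroids.
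\end{itemize}
The main new step is a direct analysis of the case of equality in Proposition \ref{prop:key}. It allows forbidden pairs and disconnected $\Ga$, and it replaces both the dependence theorem and the surgery.

Other bounds on expected stable characters of $U(n)$ have been obtained by Magee and de la Salle \cite{MdlS} and by Ta Shma \cite{TS}, the latter also by means of stackings. For a general non-power they give decay in terms of the dimension of the character rather than $\pi(w)$.

\subsection{Structure of the paper}
Section \ref{sec:overview} outlines the argument. Section \ref{sec:expansion} derives the expansion, Section \ref{sec:euler} bounds its terms, and Section \ref{sec:coeff} proves Theorem \ref{thm:main}.

\section{Overview of the proof}\label{sec:overview}

For a finitely generated subgroup $H\le F_r$ containing $w$, let $\EE^H_w[T]$ be the expectation obtained by regarding $w$ as a word in a basis of $H$. The choice of basis is immaterial, because Nielsen moves preserve Haar measure on $U(n)^{\rk H}$.

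We first split $\EE_w[T]$ into finitely many contributions $C_J$, indexed by subgroups $J$ containing $w$, in such a way that
$$
\EE^H_w[T]=\sum_{J\le H}C_J\qquad\text{for every } H.
$$
Each $C_J$ is a sum of terms $\pm n^{\chi(\Ga)}$, where $\Ga$ is a graph and $\chi$ is the Euler characteristic. We then show that $\chi(\Ga)\le 1-\rk J$, and that equality forces $J=\grp w$ or makes $w$ a standard surface word in $J$. Hence the subgroups in which $w$ is not primitive contribute $O(n^{-\pi(w)})$, unless they are commutator-critical.

The remaining $C_J$ are never computed term by term. They are read off from the displayed identity, whose left side is known both when $w$ is primitive in $H$ and when it is a surface word in $H$.

\section{An expansion over chains of matchings}\label{sec:expansion}

From now on $w$ is a non-power, and $\ell\ge1$, since the case $T=1$ is trivial. Conjugating $w$ changes nothing in Theorem \ref{thm:main}, so we take $w$ cyclically reduced, of length $|w|$. Put $d=\sum_i|m_i|$.

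\subsection{Graphs from matchings}

Our graphs are directed, with source and target maps $s,t$, and their edges are labelled by generators. Let $\Om$ be the bouquet with $\pi_1(\Om)=F_r$. Let $S$ be the cycle that spells $w$, starting from a base vertex $o$.

Let $P=P_1\sqcup\dots\sqcup P_\ell$, where $P_i\to S$ is the connected cover of degree $|m_i|$. We travel around $P_i$ \emph{forward}, in the direction of $w$, if $m_i>0$, and \emph{backward} if $m_i<0$. Thus $P_i$ spells $w^{m_i}$. An edge of $P$ is \emph{positive} if it is travelled from source to target, and \emph{negative} otherwise.

\begin{define}
A \emph{matching} $\s$ is a partition of $E(P)$ into pairs, each consisting of a positive and a negative edge with the same label. The partner of an edge $p$ is $\s(p)$, and the set of matchings is $\M$. The graph $\Ga_\s$ is obtained from $P$ by gluing the two edges of each pair, source to source and target to target. The graph $W_\s$ is obtained from $S$ by gluing, in the same way, the images of the two edges of each pair.
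\end{define}

A \emph{chain} is a sequence $D=(\s_0,\dots,\s_k)$ of matchings, with $k=k(D)\ge0$, in which consecutive terms are distinct. Given $D$, subdivide every edge labelled $x$, in $\Om$, $S$ and $P$, into a directed path labelled $x^{(0)},\dots,x^{(k)}$. The subdivided $S$ and $P$ are the graphs associated with the word $w'$ obtained from $w$ by the substitution $x\mapsto x^{(0)}\cdots x^{(k)}$. This word is cyclically reduced. It is a non-power, since killing the $x^{(j)}$ with $j>0$ maps it back to $w$.

Pairing the $j$-th pieces of edges according to $\s_j$ gives a single matching for $w'$. We denote its two graphs by $\Ga_D$ and $W_D$. The graph $W_D$ is connected and maps to the subdivided $\Om$. Let $H_D\le F_r$ be the image of $\pi_1(W_D,o)$. It is finitely generated and contains $w$.

Now let $H\le F_r$ be a finitely generated subgroup containing $w$, and let $\Om_H\to\Om$ be the corresponding based cover. The map $S\to\Om$ has a unique based lift to $\Om_H$, so $P$ also maps to $\Om_H$. Let $\M_H$ be the set of matchings in which paired edges always have the same image in $\Om_H$. By the lifting criterion, $H_D\le H$ if and only if the lift of $S$ factors through $W_D$. In other words,
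\begin{equation}\label{eq:lift}
H_D\le H\iff \s_0,\dots,\s_k\in\M_H.
\end{equation}
In particular $H_D$ depends only on the set $\{\s_0,\dots,\s_k\}$, so only finitely many subgroups have the form $H_D$.

\subsection{The expansion}

\begin{prop}\label{prop:expansion}
Let $n>|\M|$. Then $\sum_D n^{\chi(\Ga_D)}<\infty$, and for every finitely generated $H\le F_r$ containing $w$,
$$
\EE^H_w[T]=\sum_{D\,:\,H_D\le H}(-1)^{k(D)}\,n^{\chi(\Ga_D)}.
$$
\end{prop}

\begin{proof}
Place independent Haar-random matrices $U_\epsilon$ on the edges $\epsilon$ of $\Om_H$. Multiplying them along loops, with $U_\epsilon^{-1}$ for an edge crossed from target to source, gives a homomorphism $H\to U(n)$. It sends the basis of $H$ defined by a spanning tree to independent Haar-random matrices, as one sees by conditioning on the tree edges. So $\EE^H_w[T]$ is the expected product of the traces along $P_1,\dots,P_\ell$.

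For $p\in E(P)$ with image $\epsilon$, put $U_p=U_\epsilon$ if $p$ is positive and $U_p=\overline{U_\epsilon}$ if $p$ is negative. Let $R=\bigotimes_{p}U_p$. Its rows and columns are indexed by the functions $\alpha:E(P)\to[n]$, where $[n]=\{1,\dots,n\}$. Writing out the traces gives
\begin{equation}\label{eq:traces}
\EE^H_w[T]=\sum_{\iota:V(P)\to[n]}\EE[R]_{\iota\circ s,\;\iota\circ t}.
\end{equation}
The matrix $\EE[R]$ is the orthogonal projection onto the vectors fixed by $\prod_\epsilon U(n)$.

We use the first fundamental theorem of invariant theory \cite[\S5.3]{GW}. It says that the $U(n)$-fixed vectors of $(\CC^n)^{\otimes a}\otimes(\overline{\CC^n})^{\otimes b}$ are spanned by the tensors obtained by pairing the $a$ factors bijectively with the $b$ factors and placing $\sum_i e_i\otimes\bar e_i$ on each pair. In particular there are no nonzero fixed vectors if $a\ne b$. Apply this to each $\epsilon$. The image of $\EE[R]$ is then spanned by the vectors $z_\s$, $\s\in\M_H$, where $z_\s(\alpha)=1$ if $\alpha$ is constant on every pair of $\s$, and $z_\s(\alpha)=0$ otherwise. If $\M_H$ is empty, both sides of the asserted identity vanish.

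The Gram matrix of these vectors is $G_{\s\tau}=n^{\kappa(\s,\tau)}$. Here $\kappa(\s,\tau)$ is the number of classes of the equivalence relation on $E(P)$ generated by the pairs of $\s$ and of $\tau$. With $N=|E(P)|/2$, we have $\kappa(\s,\s)=N$, and $\kappa(\s,\tau)\le N-1$ for $\s\ne\tau$. Thus $G=n^N(I+K)$, where $K$ has zero diagonal and entries in $[0,1/n]$. Since $n>|\M|$, the matrix $G$ is invertible, and
$$
\EE[R]=\sum_{\s,\tau\in\M_H}(G^{-1})_{\s\tau}\,z_\s z_\tau^{*},\qquad G^{-1}=n^{-N}\sum_{k\ge0}(-K)^k,
$$
with absolute convergence.

Substitute this into \eqref{eq:traces}. We have $\sum_\iota z_\s(\iota\circ s)z_\tau(\iota\circ t)=n^{\nu(\s,\tau)}$, where $\nu(\s,\tau)$ is the number of vertices left when we identify the sources in each pair of $\s$ and the targets in each pair of $\tau$. Expanding $K^k$, we obtain one term for each chain $D=(\s_0,\dots,\s_k)$ in $\M_H$. Its sign is $(-1)^k$, and its exponent of $n$ is
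$$
\nu(\s_0,\s_k)+\sum_{j=1}^k\kappa(\s_{j-1},\s_j)-(k+1)N.
$$
The three terms count the vertices of $\Ga_D$ that come from original vertices of $P$, those that come from subdivision points, and the edges of $\Ga_D$. So the exponent is $\chi(\Ga_D)$, and \eqref{eq:lift} gives the identity. Absolute convergence for $H=F_r$ gives the first assertion.
\end{proof}

\section{Bounding the Euler characteristic}\label{sec:euler}

The following proposition concerns a single matching for an arbitrary cyclically reduced non-power. Applied to $w'$, it covers chains as well.

\begin{prop}\label{prop:key}
Every matching $\s$ satisfies $\chi(\Ga_\s)\le\chi(W_\s)$. If equality holds, then either $W_\s=S$, or $W_\s$ is obtained by gluing the edges of $S$ in pairs, and $w$ crosses the two edges of each pair in opposite directions.
\end{prop}

Before proving it, we record the consequence that we need.

\begin{cor}\label{cor:bound}
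Let $D$ be a chain such that $w$ is not primitive in $H_D$. Then $\chi(\Ga_D)\le1-\pi(w)$, and equality implies $H_D\in\CommCrit(w)$.
\end{cor}

\begin{proof}[Proof, assuming Proposition \ref{prop:key}]
We have
$$
\chi(\Ga_D)\le\chi(W_D)=1-\rk\pi_1(W_D)\le1-\rk H_D\le1-\pi(w).
$$
Suppose that equality holds throughout. A surjection between free groups of the same finite rank is an isomorphism \cite[Chapter I]{LS}, so $\pi_1(W_D,o)\to H_D$ is one. Since $\pi(w)\ge2$, the graph $W_D$ is not a cycle, and the second alternative of Proposition \ref{prop:key} holds.

Regard $S$ as the boundary of a polygon. Gluing its sides gives a closed orientable surface with $1$-skeleton $W_D$. Remove a small open disc from the polygon. What remains has one boundary component and deformation retracts onto $W_D$, with the boundary going to the loop $S$. By the classification of surfaces, $\pi_1(W_D,o)$ has a basis in which this loop is $[u_1,v_1]\cdots[u_g,v_g]$, where $2g=\rk\pi_1(W_D)=\pi(w)$. Hence $H_D\in\CommCrit(w)$.
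\end{proof}

\subsection{Counting around the cycle}

The assumption that $w$ is a non-power enters through the next lemma.

\begin{lemma}[\cite{LW17}]\label{lem:order}
There are total orders on $V(S)$ and on $E(S)$ such that, whenever $e'<e$ are edges with the same label, $s(e')<s(e)$ and $t(e')<t(e)$.
\end{lemma}

\begin{proof}
A free group has a total order invariant under left and right multiplication, namely the Magnus order \cite[Chapter 3]{CR}. For $v\in V(S)$, let $w_v$ be the cyclic shift of $w$ that starts at $v$. These elements are distinct, because $w$ is a cyclically reduced non-power. Order the vertices by the elements $w_v$. Order the edges by their sources, breaking ties arbitrarily. Edges with the same label have distinct sources, as $w$ is cyclically reduced. If $e$ has label $x$, then $w_{t(e)}=x^{-1}w_{s(e)}x$, and conjugation by $x$ preserves the order.
\end{proof}

\begin{proof}[Proof of the inequality in Proposition \ref{prop:key}]
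Write $\Ga=\Ga_\s$ and $W=W_\s$. A \emph{cell} is a vertex or an edge. For a cell $y$ of $S$, let $P_y$ be the set of $d$ cells of $P$ above it. We obtain $W$ from $\Ga$ by identifying, for each $y$, the images of all the cells in $P_y$. Perform these identifications in increasing order of $y$, treating the vertex set and the edge set separately.

For $p,q\in P_y$, write $p\sim_y q$ if their images are already identified when the turn of $y$ comes. Explicitly, $p$ and $q$ are joined by a sequence of cells of $P$ in which any two consecutive cells have the same image in $\Ga$ or lie above a common cell $y'<y$. Let $c(y)$ be the number of classes of $\sim_y$. The step at $y$ lowers the number of cells by $c(y)-1$. As $S$ has equally many vertices and edges,
\begin{equation}\label{eq:count}
\chi(W)-\chi(\Ga)=\sum_{e\in E(S)}c(e)-\sum_{v\in V(S)}c(v).
\end{equation}

Since $P\to S$ is a covering, the maps
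\begin{equation}\label{eq:bij}
s:P_e\to P_{s(e)},\qquad t:P_e\to P_{t(e)}
\end{equation}
are bijections. Suppose $p\sim_e q$. All the edges in a sequence joining them have the same label as $e$. By Lemma \ref{lem:order}, their sources form a sequence showing that $s(p)\sim_{s(e)}s(q)$, and likewise for their targets. Hence $c(e)\ge c(s(e))$ and $c(e)\ge c(t(e))$. Every vertex of $S$ has valence two, so
\begin{equation}\label{eq:average}
\sum_e c(e)\ \ge\ \sum_e\frac{c(s(e))+c(t(e))}2\ =\ \sum_v c(v).
\end{equation}
By \eqref{eq:count}, $\chi(\Ga)\le\chi(W)$.
\end{proof}

\subsection{Forbidden pairs and the case of equality}

A pair of $\s$ is \emph{forbidden} if its two edges lie above the same edge of $S$.

\begin{proof}[Proof of the second assertion of Proposition \ref{prop:key}]
Suppose $\chi(\Ga)=\chi(W)$. Then \eqref{eq:average} is an equality, so $c(e)=c(s(e))=c(t(e))$ for every $e$. Thus $c$ is constant, and the bijections \eqref{eq:bij} carry classes onto classes. The reversed orders also satisfy Lemma \ref{lem:order}. Therefore the bijections \eqref{eq:bij} also carry classes onto classes for the relations $\sim'_y$ defined by the reversed orders.

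Let $p\in P_e$. If $\s(p)$ lies above an edge $\ge e$, then neither $p$ nor $\s(p)$ lies above an edge $<e$, so a joining sequence for $\sim_e$ cannot leave $\{p,\s(p)\}$. The same reasoning applies to $\sim'_e$. This gives:
\begin{equation}\label{eq:local}
\begin{aligned}
&\text{if $\s(p)$ lies above an edge $\ge e$, the $\sim_e$-class of $p$ is $\{p,\s(p)\}\cap P_e$;}\\
&\text{if $\s(p)$ lies above an edge $\le e$, the $\sim'_e$-class of $p$ is $\{p,\s(p)\}\cap P_e$.}
\end{aligned}
\end{equation}

We claim that forbidden pairs propagate around $S$. Let $\{p,q\}$ be a forbidden pair above $e$, and let $e_+$ be the next edge of $S$. Let $p_+\neq q_+$ be the edges above $e_+$ that continue $p$ and $q$. We have $p\sim_e q$ and $p\sim'_e q$. Passing through the vertex between $e$ and $e_+$ by means of \eqref{eq:bij}, we get both $p_+\sim_{e_+}q_+$ and $p_+\sim'_{e_+}q_+$. At least one line of \eqref{eq:local} applies to $p_+$, so $q_+=\s(p_+)$. This proves the claim. As $S$ is a cycle, the number $f$ of forbidden pairs above an edge is the same for all edges.

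Apply the first line of \eqref{eq:local} at the smallest edge of $S$. The classes there are the $f$ forbidden pairs and $d-2f$ singletons, so the constant $c$ equals $d-f$. Since $\Ga$ has $d|w|/2$ edges,
$$
0<|E(W)|=\frac{d|w|}{2}-|w|(c-1)=|w|\left(1-\frac{d-2f}{2}\right).
$$
Hence $d-2f$ is $0$ or $1$. If it is $0$, every pair is forbidden, and $W=S$.

If it is $1$, then above each edge of $S$ there is exactly one edge that is not in a forbidden pair. So $\s$ glues the edges of $S$ in pairs. Each forbidden pair has one edge on a forward cycle and one on a backward cycle. The remaining edges therefore all lie on forward cycles if $\sum m_i>0$, and all on backward cycles otherwise. Since $\s$ pairs positive edges with negative ones, $w$ crosses any two glued edges of $S$ in opposite directions.
\end{proof}

\section{The coefficient of \texorpdfstring{$n^{1-\pi(w)}$}{the second term}}\label{sec:coeff}

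We may assume that $\pi(w)<\infty$, since a primitive word induces Haar measure. We need two classical facts about surface words; the first goes back to Zieschang \cite{Zie} and the second to Frobenius \cite{Fro}. Short proofs are given at the end of the section.

\begin{lemma}\label{lem:surface}
Let $H\in\CommCrit(w)$.
\begin{enumerate}
\item No proper subgroup of $H$ belongs to $\CommCrit(w)$.
\item $\EE^H_w[T]=\grp{T,1}+\grp{T,\xi_1+\xi_{-1}}\,n^{1-\pi(w)}+O(n^{-\pi(w)})$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Lemma \ref{lem:surface}]
Let $n$ be large. For a finitely generated subgroup $J\le F_r$ containing $w$, put
$$
C_J=\sum_{D\,:\,H_D=J}(-1)^{k(D)}n^{\chi(\Ga_D)}.
$$
This sum is empty for all but finitely many $J$. By Proposition \ref{prop:expansion}, every finitely generated $H$ containing $w$ satisfies
\begin{equation}\label{eq:sum}
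\EE^H_w[T]=\sum_{\grp w\le J\le H}C_J.
\end{equation}
We consider three kinds of subgroups.

\emph{Subgroups in which $w$ is primitive.} For such a subgroup $H$ we have $\EE^H_w[T]=\grp{T,1}$. Taking $H=\grp w$ in \eqref{eq:sum} gives $C_{\grp w}=\grp{T,1}$. We claim that $C_H=0$ for every other such $H$. Suppose not, and take a counterexample $H$ that is minimal under inclusion. The word $w$ is primitive in every $J$ with $\grp w\le J\le H$. Indeed, in a bouquet for $H$ having $w$ as a petal, $w$ lifts to a single-edge loop at the base point of the cover corresponding to $J$. By minimality, \eqref{eq:sum} now reads $\grp{T,1}=\grp{T,1}+C_H$, a contradiction.

\emph{Subgroups $J\notin\CommCrit(w)$ in which $w$ is not primitive.} By Corollary \ref{cor:bound}, every chain with $H_D=J$ has $\chi(\Ga_D)\le-\pi(w)$. With $n_0=|\M|+1$, Proposition \ref{prop:expansion} gives
$$
|C_J|\le\Big(\frac{n}{n_0}\Big)^{-\pi(w)}\sum_D n_0^{\chi(\Ga_D)}=O\big(n^{-\pi(w)}\big).
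$$
The first two cases reduce \eqref{eq:sum} to
\begin{equation}\label{eq:reduced}
\EE^H_w[T]=\grp{T,1}+\sum_{J\in\CommCrit(w),\ J\le H}C_J+O\big(n^{-\pi(w)}\big).
\end{equation}

\emph{Commutator-critical subgroups.} Take $H\in\CommCrit(w)$ in \eqref{eq:reduced}. By the first part of Lemma \ref{lem:surface}, the sum is just $C_H$. By the second part,
$$
C_H=\grp{T,\xi_1+\xi_{-1}}\,n^{1-\pi(w)}+O\big(n^{-\pi(w)}\big).
$$
For $T=\xi_1$ this is nonzero when $n$ is large, so $H$ is one of the finitely many subgroups $H_D$ associated with $\xi_1$. Thus $\CommCrit(w)$ is finite. For general $T$, the theorem is now \eqref{eq:reduced} with $H=F_r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:surface}]
Write $w=[u_1,v_1]\cdots[u_g,v_g]$ in a basis of $H$, with $2g=\pi(w)$.

(1) Let $\Theta$ be the bouquet on this basis, and let $J\le H$ be commutator-critical. Since $w\in[J,J]$, the loop $w$ lifts to a null-homologous loop in the cover of $\Theta$ corresponding to $J$. This lift crosses each edge equally often in the two directions. Every basis letter occurs in $w$ exactly once with each sign, so its two occurrences lift to the same edge. The lift therefore factors through the boundary of the $4g$-gon with its standard side identifications, which is $\Theta$ itself. So the cover has a based section, and $J=H$.

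(2) Let $\psi$ be an irreducible character of $U(n)$. Schur orthogonality gives, for every $X\in U(n)$,
$$
\iint\psi(XABA^{-1}B^{-1})\,dB\,dA=\int\frac{\psi(XA)\psi(A^{-1})}{\dim\psi}\,dA=\frac{\psi(X)}{(\dim\psi)^2}.
$$
Applying this $g$ times yields the formula of Frobenius, $\EE^H_w[\psi]=(\dim\psi)^{1-\pi(w)}$.

Now expand $T$ in irreducible characters. It is a linear combination of matrix coefficients of $(\CC^n)^{\otimes a}\otimes(\overline{\CC^n})^{\otimes b}$ with $a+b=d$. So every character that occurs has a highest weight $\lambda$ with $\sum_j|\lambda_j|\le d$. The number of these characters is bounded independently of $n$. For large $n$, their coefficients are bounded by $\grp{T,T}^{1/2}$.

The characters $1,\xi_1,\xi_{-1}$ contribute the two main terms. For $n\ge d+2$, each of the others has dimension at least $\binom n2$. Indeed, if $\lambda$ has two or more nonzero entries, its permutations are at least $\binom n2$ distinct weights. Otherwise the representation is $\mathrm{Sym}^j\CC^n$ or its dual, with $j\ge2$. These characters therefore contribute $O(n^{2-2\pi(w)})$, which is $O(n^{-\pi(w)})$ because $\pi(w)\ge2$.
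\end{proof}

\end{document}
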